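\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\R{{\mathbb R}}
\newcommand\E{{\mathbf E}}
\newcommand\Prob{{\mathbf P}}
\newcommand\ind{{\mathbf 1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[X-ray images of Poisson microballs]{X-ray images of Poisson microballs: tangent fields and pointwise regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random balls, Poisson point process, X-ray transform, tangent field, fractional Brownian motion, multifractal spectrum.}
\subjclass{60G60, 60F17, 60G17, 60G18, 60D05, 44A12}
\maketitle

\begin{abstract}
We determine the tangent field, at every point, of the X-ray image of the multifractional microball model of Bierm\'e and Estrade. The index $h$ may take any positive values, and no condition is put on the set where it is minimal. The limit is a fractional Brownian motion, a linear Gaussian field, or a linear field with infinite variance. Convergence holds in the H\"older norm of order $1/2$. This order is optimal, and so is the modulus of continuity required of $h$. In the fractional Brownian regime we also show that the self-similarity index is the pointwise H\"older exponent of the image almost everywhere, and we compute the Hausdorff dimension of the sets where the image is rougher.
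\end{abstract}

\section{Introduction}

This paper describes the small scale behavior of a radiograph of a random medium made of overlapping balls. The centers $\xi\in\R^d$ and radii $r\in(0,1)$ form a Poisson process with intensity $r^{2h(\xi)-d-1}d\xi\,dr$. The density $X$ of the medium counts the balls covering each point, and the radiograph integrates $X$ along parallel rays against a window $\rho$.

The model is due to Bierm\'e and Estrade \cite{BE}, who measure local asymptotic self-similarity (lass) by two indices. For a centered field $Y$, the \emph{fdd-lass index} $H_{fdd}$ at $y_0$ is the supremum of the $H$ such that $\lambda^{-H}(Y(y_0+\lambda\,\cdot)-Y(y_0))$ tends to $0$ in finite dimensional distributions as $\lambda\to0$. The \emph{cov-lass index} $H_{cov}\le H_{fdd}$ is defined likewise with covariances. Theorem 3.4 of \cite{BE} concerns a H\"older function $h$ with $0<h<1/2$. It states that both indices of the radiograph equal $m+1/2$, where $m$ is the infimum of $h$ on the ray. It identifies a fractional Brownian tangent field, in finite dimensional distributions, when $h=m$ on a subset of the ray of \emph{positive length}. This excludes, for instance, every ray on which $h$ has a unique minimum.

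Later work on random balls has mostly studied other scaling limits, with fields indexed by measures \cite{BEK,BD1}. Functional versions of macroscopic limits are in \cite{BD2}. Gobard \cite{Go} allows a variable exponent, and his large-ball and intermediate limits again assume that the extremal set of the exponent has positive measure. Tangent fields of stationary-increment L\'evy driven fields are studied in \cite{PS}. To our knowledge, the theorem of \cite{BE} has remained the best result on X-ray images of this model.

Our contributions are the following.
\begin{itemize}
\item[-] We find the tangent field on every ray, without the positive length condition and without the bound $h<1/2$. Two new regimes appear when $m\ge1/2$, separated by an explicit integral test.
\item[-] We obtain convergence in the H\"older norm of order $1/2$, for any $h$ with modulus of continuity $o(1/\log(1/s))$. Neither the order $1/2$ nor this modulus can be improved.
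\item[-] When $m<1/2$, a single image has pointwise exponent $m+1/2$ almost everywhere. It is nevertheless multifractal, even for constant $h$, and we compute the dimensions of its sets of rough points.
\end{itemize}

Several ideas are borrowed. The logarithmic modulus is familiar from multistable processes \cite{FL}. The critical regime rests on the classical truncation argument for laws with tail $u^{-2}$. The multifractal analysis follows the strategy of Jaffard \cite{Ja} and Durand and Jaffard \cite{DJ} for L\'evy processes and fields, with spheres in place of jump hyperplanes. The closest result for sums of pulses is that of Sa\"es and Seuret \cite{SS}. Their pulses are one-dimensional and Lipschitz, whereas our spectrum is created by the square-root edges of the projected balls.

Section 2 presents the model and the basic estimates. The theorems are stated and discussed in Section 3, and Section 4 concludes. The proofs occupy Sections 5 and 6.

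\section{The model and its X-ray transform}

\subsection{Assumptions and notation}
Let $d\ge2$ and $n=d-1$. We write $\xi=(\gamma,t)\in\R^n\times\R$, the rays being parallel to the last axis. Let $N$ be a Poisson measure with intensity
$$\nu(d\xi,dr)=r^{2h(\xi)-d-1}\ind_{(0,1)}(r)\,d\xi\,dr ,$$
and put $I(\Phi)=\int\Phi\,d(N-\nu)$. We make two assumptions.
\begin{itemize}
\item[(H)] The function $h$ is bounded, $\inf h>0$, and $\omega(s)=\sup_{|\xi-\xi'|\le s}|h(\xi)-h(\xi')|$ is $o(1/\log(1/s))$ as $s\to0$.
\item[(W)] The window $\rho\not\equiv0$ is H\"older continuous on $\R$, and $|\rho(t)|\le C_k(1+|t|)^{-k}$ for every $k$.
\end{itemize}
The X-ray transform of $X(x)=\int\ind_{|x-\xi|<r}\,dN$ is $\int X(y,p)\rho(p)\,dp=\int K(y)\,dN$, where
$$K(y)=K(y;\xi,r)=\int_{|p|<g_r(y-\gamma)}\rho(t+p)\,dp,\qquad g_r(z)=(r^2-|z|^2)_+^{1/2}.$$
As in \cite{BE}, we study its centered version $Y(y)=I(K(y))$, $y\in\R^n$. The sphere $\{y:|y-\gamma|=r\}$ is called the \emph{rim} of the ball. Set
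$$m(y)=\inf\{h(y,t):\rho(t)\neq0\}.$$
This function is continuous. When $\rho$ has no zero, it is the infimum used in \cite{BE}.

Given $y_0$, we write $m=m(y_0)$, $\ell(t)=h(y_0,t)$ and, for $0<r\le1$,
$$\varpi_r(t)=\sup_{|p|\le r}|\rho(t+p)-\rho(t)|,\qquad \rho_r=|\rho|+\varpi_r,$$
$$V(r)=\int\rho(t)^2r^{2\ell(t)-1}dt,\qquad V_k(r)=\int\rho_r(t)^kr^{2\ell(t)-1}dt\quad(k=1,2).$$
Constants in this section do not depend on $y_0$, except in Lemma \ref{lemV}(b).

\begin{lem}\label{lemV}
(a) If $\rho_r(t)\ne0$, then $r^{2\ell(t)}\le Cr^{2m}$. For some $\beta>0$,
$$V_1(r)+V_2(r)\le Cr^{2m-1},\qquad\int\varpi_r\,r^{2\ell-1}dt\le Cr^{2m-1+\beta}.$$
(b) The function $V$ is regularly varying at $0$ with index $2m-1$. Moreover $\int\varpi_r^2\,r^{2\ell-1}dt=o(V(r))$ as $r\to0$, and $V_2\le CV$.
\end{lem}

\begin{proof}
If $\rho_r(t)\neq0$, then $t$ is within distance $r$ of $\{\rho\ne0\}$, so $\ell(t)\ge m-\omega(r)$. By (H), $r^{-\omega(r)}$ is bounded. Interpolating between the two conditions in (W) gives $\varpi_r(t)\le Cr^\beta(1+|t|)^{-2}$, and (a) follows.

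For each $\eps>0$, the open set $\{\rho\ne0,\ \ell<m+\eps\}$ is nonempty. Hence, under the probability measure proportional to $\rho^2r^{2\ell}dt$, the bounded variable $\ell$ tends to $m$ in probability as $r\to0$. The ratio $V(cr)/V(r)$ is the mean of $c^{2\ell-1}$ under this measure, so it tends to $c^{2m-1}$. In particular $V(r)=r^{2m-1+o(1)}$, and the rest follows from (a).
\end{proof}

\subsection{Increments}
We translate $y_0$ to the origin. Fix a closed cube $Q$ centered at $0$, with diameter $q\geq1$, and fix $0<\kappa\le\min(1/4,\inf h)$. For $f:Q\to\R$, put
$$\|f\|_\eta=\sup_{0<|y-y'|\le\eta}\frac{|f(y)-f(y')|}{|y-y'|^{1/2}},\qquad\|f\|=\|f\|_q .$$
For $0<\lambda\le1$ and $y\in Q$, let
$$G(y)=g_r(\lambda y-\gamma)-g_r(\gamma),\qquad F(y)=K(\lambda y)-K(0),\qquad F^1=F-2\rho(t)G .$$
Thus $Y(\lambda\,\cdot)-Y(0)=I(F)$. The definition of $K$ gives
\begin{equation}\label{FG}
\begin{split}
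|F(y)-F(y')|&\le2\rho_r(t)|G(y)-G(y')|,\\
|F^1(y)-F^1(y')|&\le2\varpi_r(t)|G(y)-G(y')|.
\end{split}
\end{equation}
We abbreviate $g=g_r(\gamma)$, $s=|r-|\gamma||$, $\delta=|y-y'|$ and $S_\lambda=\{|\gamma|<r-2q\lambda\}$.

\begin{lem}\label{lemG}
(a) $G=0$ if $|\gamma|>r+q\lambda$, and always $\|G\|\le C\lambda\sqrt{r/(s+\lambda)}$.

(b) $\int|G(y)-G(y')|^2d\gamma\le Cr^n\min(r,\lambda\delta)^2\log(2+r/(\lambda\delta))$.

(c) If $r>\lambda$, then $\mathrm{meas}\{\gamma:\|G\|>\lambda u\}\le Cr^nu^{-2}$ for all $u>0$, and
$$\int\big\|G-\lambda\ind_{S_\lambda}\langle\gamma,\cdot\rangle/g\big\|\,d\gamma\le C\lambda r^n\sqrt{\lambda/r}.$$
\end{lem}

\begin{proof}
Since $g_r^2$ is $2r$-Lipschitz, $\|G\|\le\sqrt{2r\lambda}$. This proves (a) when $s\le2q\lambda$. Otherwise either $G=0$ or $\gamma\in S_\lambda$. In the latter case $g_r^2\ge rs/2$ on $\lambda Q-\gamma$, so on this set
$$|\nabla g_r|\le r/g_r\le C\sqrt{r/s},\qquad|\nabla^2g_r|\le r^2/g_r^3\le C\sqrt r\,s^{-3/2}.$$
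The first bound completes (a).

Part (b) is essentially \cite[Lemma 2.5]{BE}. If $r\le\lambda\delta$, the integrand is at most $r^2$ and is supported on a set of measure $Cr^n$. If $|v|=\lambda\delta<r$, the argument for (a) gives
$$|g_r(z+v)-g_r(z)|^2\le C|v|^2r\,\big(|r-|z||+|v|\big)^{-1}\ind_{|z|\le2r},$$
and we integrate in $z$.

In (c), the inequality $\|G\|>\lambda u$ forces $|\gamma|\le Cr$ and $s\le Cr/u^2$, which gives the first claim. Outside $S_\lambda$, the last integrand is at most $\sqrt{2r\lambda}$ and is supported on a set of measure $Cr^{n-1}\lambda$. On $S_\lambda$, it is at most $C\lambda^2\sqrt r\,s^{-3/2}$ by the Hessian bound. Both parts contribute at most $Cr^{n-1/2}\lambda^{3/2}$.
\end{proof}

When $|\gamma|\le r+q\lambda$, assumption (H) gives
\begin{equation}\label{dens}
r^{2h(\xi)}\le Cr^{2\ell(t)}\ \text{ if }r\ge\lambda,\qquad r^{2h(\xi)}\le C(r/\lambda)^{2\kappa}\lambda^{2\ell(t)}\ \text{ if }r\le\lambda .
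\end{equation}

\begin{lem}\label{lemF}
(a) $\int_{r\le\lambda}|F(y)-F(y')|^2d\nu\le C\lambda^2\delta^{1+2\kappa}V_2(\lambda)$.

(b) For $R\ge\lambda$,
$$\int_{r>R}|F(y)-F(y')|^2d\nu\le C\lambda^2\delta^{1+2\kappa}\int_R^1V_2(r)\log(2r/\lambda)\frac{dr}r .$$

(c) There is $c>0$ such that $\|F\|>\lambda u$ implies $r>c\lambda u^2$. If $cu^2\ge1$, then
$$\int\|F\|\ind_{\|F\|>\lambda u}\,d\nu\le\frac{C\lambda}u\int_{c\lambda u^2<r<1}V_2(r)\frac{dr}r .$$
\end{lem}

\begin{proof}
Combine \eqref{FG}, \eqref{dens} and Lemma \ref{lemG}, noting that $r^nr^{-d-1}=r^{-2}$. For (a), use $\rho_r\le\rho_\lambda$ and substitute $r=\lambda\delta v$. The resulting integral $\int_0^\infty v^{2\kappa-2}\min(v,1)^2\log(2+v)\,dv$ is finite. For (b), use $\delta^2\log(2+r/(\lambda\delta))\le C\delta^{3/2}\log(2r/\lambda)$. For (c), we have $\|F\|\le C\sqrt{r\lambda}$, and for $r>\lambda$ Lemma \ref{lemG}(c) gives $\int\|F\|\ind_{\|F\|>\lambda u}\,d\gamma\le C\lambda r^n\rho_r(t)^2/u$.
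\end{proof}

In particular, if $\mu<1/2$ and $m(y_0)\ge\mu$, then
\begin{equation}\label{var}
\int|F(y)-F(y')|^2d\nu\le C_\mu\lambda^{2\mu+1}\delta^{1+2\kappa}.
\end{equation}

\subsection{H\"older norms of Poisson integrals}
Let $\Phi$ assign measurably to each ball a continuous function on $Q$ vanishing at $0$. Large jumps will be handled by the trivial bound
\begin{equation}\label{L1}
\E\|I(\Phi)\|\le2\int\|\Phi\|\,d\nu ,
\end{equation}
and small jumps by the next lemma.

\begin{lem}\label{chain}
Suppose that $\|\Phi\|\le b$ and $\int|\Phi(y)-\Phi(y')|^2d\nu\le\sigma^2|y-y'|^{1+2\kappa}$ on $Q$. Then $I(\Phi)$ has a continuous version, and for $0<\eta\le q$ and $x>0$,
$$\Prob\big(\|I(\Phi)\|_\eta>x(b+\sigma\eta^{\kappa/2})\big)\le Ce^{-cx}.$$
The constants depend only on $Q$ and $\kappa$.
\end{lem}

\begin{proof}
Divide each side of $Q$ into $2^k$ equal parts, and let $\mathcal E_k$ be the set of pairs of neighboring grid points. It has at most $C2^{kn}$ elements. Let $k_0$ be the largest integer with $q2^{-k_0}\ge\eta$. On the dyadic points, the usual chaining argument gives
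$$\|f\|_\eta\le C\sup_{k\ge k_0}2^{k/2}\max_{(y,y')\in\mathcal E_k}|f(y)-f(y')|.$$
For $(y,y')\in\mathcal E_k$ with $k\ge k_0$, put
$$\phi=\frac{2^{k/2}(\Phi(y)-\Phi(y'))}{C_1(b+\sigma\eta^{\kappa/2})}.$$
If $C_1$ is large enough, then $|\phi|\le1$ and $\int\phi^2d\nu\le2^{-\kappa k}$. With $p=\pm(k+1)\kappa\log2$,
$$\log\E e^{pI(\phi)}=\int(e^{p\phi}-1-p\phi)\,d\nu\le e^{|p|}\int\phi^2d\nu\le2 .$$
Hence $\Prob(|I(\phi)|>x)\le C2^{-(k+1)\kappa x}$. The sum over all pairs and all $k\geq k_0$ is at most $C2^{-\kappa x}$ once $\kappa x\ge n+1$. Finally, extend $I(\Phi)$ from the dyadic points by continuity.
\end{proof}

Taking $\Phi=F$ and $\lambda=1$ shows that $Y$ has a locally $1/2$-H\"older version. We always work with this version.

\section{Lass properties}

\subsection{Tangent fields}

\begin{defn}
We say that $Z_\lambda\to Z$ \emph{in law in $C^{1/2}$} if, for every cube $Q$ and every sequence $\lambda_j\to0$, there is a coupling in which $\|Z_{\lambda_j}-Z\|\to0$ in probability.
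\end{defn}

All our fields vanish at the origin, so this implies weak convergence for the locally uniform topology. To describe the critical case, define for $0\le\lambda<1$ the measure
$$\pi_\lambda(dt,dr)=\rho(t)^2r^{2\ell(t)-2}\ind_{(\lambda,1)}(r)\,dt\,dr .$$
Let $A(\lambda)$ be its total mass, and set
$$L(\lambda)=\int\log\Big(e+\frac{A(\lambda)}{\rho(t)^2}\Big)d\pi_\lambda,\qquad J=\int\log\Big(e+\frac1{\rho(t)^2}\Big)d\pi_0 .$$
Note that $J<\infty$ when $m>1/2$. Let $v_n$ be the volume of the unit ball of $\R^n$. Let $\mathcal B_H$ be the fractional Brownian motion on $\R^n$ with $\E(\mathcal B_H(y)-\mathcal B_H(y'))^2=|y-y'|^{2H}$.

\begin{thm}\label{main}
Assume (H) and (W). Let $y_0\in\R^n$, $m=m(y_0)$ and
$$Z_\lambda(y)=\frac{Y(y_0+\lambda y)-Y(y_0)}{a(\lambda)}.$$
With the following choices of $a(\lambda)$, the field $Z_\lambda$ converges in law in $C^{1/2}$ as $\lambda\to0$.
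\begin{itemize}
\item[(i)] If $m<1/2$, take $a(\lambda)^2=\lambda\int\rho(t)^2\lambda^{2h(y_0,t)}dt$. The limit is $c_m\mathcal B_{m+1/2}$, where, with $e_1$ the first basis vector,
$$c_m^2=4\int_0^\infty\!\!\int_{\R^n}\big(g_u(e_1-\gamma)-g_u(\gamma)\big)^2u^{2m-d-1}d\gamma\,du .$$
\item[(ii)] If $m=1/2$ and $J=\infty$, take $a(\lambda)^2=\lambda^2L(\lambda)$. The limit is $y\mapsto\sqrt{2v_n}\langle\mathcal N,y\rangle$, where $\mathcal N$ is a standard Gaussian vector.
\item[(iii)] If $m\ge1/2$ and $J<\infty$, take $a(\lambda)=\lambda$. The limit is $y\mapsto\langle W,y\rangle$ with $W=I(\nabla K(y_0))$, and $\E\|Z_\lambda-\langle W,\cdot\rangle\|\to0$. For each $y\ne0$, the variable $\langle W,y\rangle$ has infinite variance.
\end{itemize}
In all cases, $H_{cov}=H_{fdd}=\min(m+1/2,\,1)$ at $y_0$.
\end{thm}

Suppose that $m<1/2$, that $\ell$ has a nondegenerate minimum at a point where $\rho\neq0$, and that $\ell$ stays away from $m$ elsewhere. Laplace's method gives $a(\lambda)\sim C\lambda^{m+1/2}|\log\lambda|^{-1/4}$. The pure power normalization of \cite{BE} therefore has limit zero on such a ray.

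For $h\equiv1/2$, an iterated logarithm appears:
$$a(\lambda)\sim\|\rho\|_{L^2}\,\lambda\sqrt{\log(1/\lambda)\,\log\log(1/\lambda)} .$$
Both (ii) and (iii) occur at $m=1/2$. If $\ell(t)=1/2+\min(|t|^p,1)$ and $\rho(0)\ne0$, then $J<\infty$ exactly when $p<1$.

\begin{rem}
In \cite{BE} the window is only assumed continuous and rapidly decreasing. The proof of (i) uses its H\"older continuity only through the relation $\int\varpi_r^2r^{2\ell-1}dt=o(V(r))$. This holds for every such window when $\int\rho^2\ind_{\ell=m}\,dt>0$, since then $V(r)\ge cr^{2m-1}$ and $\int\varpi_r^2dt\to0$. So (i) covers every case in which \cite[Theorem 3.4]{BE} gives a nonzero tangent field for the X-ray transform.
\end{rem}

\begin{rem}\label{sharp}
Part (i) is false if $o(1/\log(1/s))$ is replaced by $O(1/\log(1/s))$ in (H). A counterexample is given in Section 5.1.
\end{rem}

\subsection{Regularity at all points}
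Theorem \ref{main} concerns a point chosen in advance. To describe all points of one image, we use the pointwise exponent
$$\Theta(y)=\liminf_{\delta\to0}\frac{\log\operatorname{osc}(Y;B(y,\delta))}{\log\delta},$$
where osc is the oscillation. When $\Theta(y)<1$, it is the usual pointwise H\"older exponent. We write $\dim$ for Hausdorff dimension, and put
$$D(\mu,\theta)=d-2+2(1-\mu)(2\theta-1).$$

\begin{thm}\label{path}
Assume (H) and (W). Let $O\subset\R^n$ be a nonempty open set on which $m(\cdot)<1/2$, and let $m_O=\inf_Om$. Almost surely, the following statements hold.
\begin{itemize}
\item[(a)] $1/2\le\Theta(y)\le m(y)+1/2$ for every $y\in O$, and $\Theta(y)=m(y)+1/2$ for almost every $y\in O$.
\item[(b)] For every $\theta\in[1/2,m_O+1/2)$, the set $\{y\in O:\Theta(y)\le\theta\}$ is nonempty and has dimension $D(m_O,\theta)$.
\item[(c)] If $h$ is constant, the same is true of $\{y\in O:\Theta(y)=\theta\}$.
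\end{itemize}
\end{thm}

For $h\equiv m<1/2$, the spectrum $\theta\mapsto\dim\{\Theta=\theta\}$ increases linearly from $d-2$ towards $d-2+4m(1-m)$, and then jumps to $d-1$ at $\theta=m+1/2$. Also, by (b), points with $\Theta=1/2$ are dense in $O$. So in case (i) the fields $Z_\lambda$ belong to no H\"older space of order larger than $1/2$, and the order in Theorem \ref{main} is optimal.

\section{Conclusion}
Fractional Brownian motion is the tangent field of the radiograph on exactly those rays where $m<1/2$, whatever the shape of the minimum. There the lass index can be read almost everywhere from a single image. The image still differs from a fractional Brownian one on sets of points that are very well approximated by rims. We have not computed the spectrum where $m\ge1/2$, and we add nothing to the statements of \cite{BE} about the field $X$ itself.

\section{Proofs of the lass properties}
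We take $y_0=0$, and constants may now depend on $y_0$. We use the following criterion. Suppose that $Z_\lambda\to Z$ in finite dimensional distributions, that $\|Z\|_\eta\to0$ almost surely as $\eta\to0$, and that
\begin{equation}\label{tight}
\lim_{\eta\to0}\limsup_{\lambda\to0}\E\|Z_\lambda\|_\eta=0 .
\end{equation}
Then $Z_\lambda\to Z$ in law in $C^{1/2}$. Indeed, \eqref{tight} gives tightness in $C(Q)$. It remains to take a Skorokhod coupling and to apply $\|f\|\le\|f\|_\eta+2\eta^{-1/2}\sup|f|$ to $f=Z_{\lambda_j}-Z$.

\subsection{The case $m<1/2$}
Here $a^2=\lambda^2V(\lambda)$ and $V(\lambda)\to\infty$. Put $\eps_0=1/2-m$. Lemma \ref{lemV}(b) and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
V_2(r)\le CV(\lambda)(r/\lambda)^{-\eps_0},\qquad\lambda\le r\le1 .
\end{equation}

a. \emph{Covariances.} Let $M>1$. By Lemma \ref{lemF}(b) and \eqref{potter},
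\begin{equation}\label{tail}
a^{-2}\int_{r>M\lambda}F(y)^2d\nu\le C\int_M^\infty u^{-1-\eps_0}\log(2u)\,du .
\end{equation}
By Lemma \ref{lemG}(b) and \eqref{dens}, the radii $r<\lambda/M$ contribute at most $C\int_0^{1/M}u^{2\kappa}du$ to $a^{-2}\int F(y)^2d\nu$. Both bounds tend to $0$ as $M\to\infty$.

On the remaining range, write $r=\lambda u$ and $\gamma=\lambda\gamma'$, with $1/M\le u\le M$ and $|\gamma'|\le M+q$. Uniformly on this range, $r^{2h(\xi)}/r^{2\ell(t)}\to1$ by (H), and $V(\lambda u)/V(\lambda)\to u^{2m-1}$. By \eqref{FG} and Lemma \ref{lemV}(b), the integral of $F^1(y)^2$ over this range is $o(a^2)$. So $F$ may be replaced by $2\rho(t)G$. Letting $\lambda\to0$ and then $M\to\infty$, we find that the covariance of $Z_\lambda$ tends to
\begin{equation}\label{cov}
4\iint\big(g_u(y-\gamma')-g_u(\gamma')\big)\big(g_u(y'-\gamma')-g_u(\gamma')\big)u^{2m-d-1}d\gamma'du .
\end{equation}
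By translation, rotation and scaling, the associated variance of increments is $c_m^2|y-y'|^{2m+1}$. So \eqref{cov} is the covariance of $c_m\mathcal B_{m+1/2}$.

b. \emph{Normality.} By Lemma \ref{lemF}(c), $\|F\|>\eps a$ implies $r>c\eps^2V(\lambda)\lambda$. Since $V(\lambda)\to\infty$, \eqref{tail} gives $a^{-2}\int F(y)^2\ind_{\|F\|>\eps a}\,d\nu\to0$. This is Lindeberg's condition for Poisson integrals, so the finite dimensional distributions converge to those of $c_m\mathcal B_{m+1/2}$.

c. \emph{Tightness.} By \eqref{L1}, \eqref{potter} and Lemma \ref{lemF}(c) with $u=\eps\sqrt{V(\lambda)}$,
$$a^{-1}\E\|I(F\ind_{\|F\|>\eps a})\|\le C\eps^{-1}(\eps^2V(\lambda))^{-\eps_0}\longrightarrow0 .$$
By Lemma \ref{lemF}(a),(b) and \eqref{potter}, Lemma \ref{chain} applies to $a^{-1}F\ind_{\|F\|\le\eps a}$ with $b=\eps$ and $\sigma=C$. Hence $\limsup_\lambda\E\|Z_\lambda\|_\eta\le C(\eps+\eta^{\kappa/2})$ for every $\eps>0$, which is \eqref{tight}. The limit is locally H\"older of some order larger than $1/2$, so the criterion proves (i).

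d. \emph{Proof of Remark \ref{sharp}.} Let $\chi(x)=0$ for $x\le0$, $\chi(x)=1/\log(1/x)$ for $0<x\le e^{-2}$, and $\chi(x)=1/2$ for $x\geq e^{-2}$. Take $h(\xi)=m+\chi(\gamma_1)$. As $\chi$ is concave and nondecreasing on $\R^+$, we have $\omega(s)\le\chi(s)=O(1/\log(1/s))$.

All the upper bounds above remain valid. The only change is that $r^{2h(\xi)}/r^{2\ell(t)}$ now tends boundedly to $e^{-2}$ when $\gamma_1'>0$, and equals $1$ otherwise. The limit $Z$ is Gaussian, with this weight inserted in \eqref{cov}. The variance of $Z((k+1)e_1)-Z(ke_1)$ tends to $e^{-2}c_m^2$ as $k\to+\infty$, and to $c_m^2$ as $k\to-\infty$. So $Z$ does not have stationary increments.

\subsection{The case $m\ge1/2$}
Now $V_1$ is bounded and $V_2\le CV_1$. If $J<\infty$, then $\ell>1/2$ almost everywhere on $\{\rho\ne0\}$. In that case $V_1(r)\to0$ as $r\to0$, by dominated convergence and Lemma \ref{lemV}(a).

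a. \emph{Linearization.} Put $w=2\rho(t)\ind_{|\gamma|<r}\,\gamma/g$ and $W_\lambda=I(w\ind_{S_\lambda})$. Then
\begin{equation}\label{dec}
\lambda^{-1}I(F)=\langle W_\lambda,\cdot\rangle+R_1+R_2+R_3,
\end{equation}
where
$$R_1=\lambda^{-1}I(F\ind_{r\le\lambda}),\qquad R_3=\lambda^{-1}I(F^1\ind_{r>\lambda}),$$
$$R_2=\lambda^{-1}I\big(2\rho(t)(G-\lambda\ind_{S_\lambda}\langle\gamma,\cdot\rangle/g)\ind_{r>\lambda}\big).$$

To bound $R_1$, fix $\eps\in(0,1]$. For $r\le\eps\lambda$, apply Lemma \ref{chain} with $b=C\sqrt\eps$ and $\sigma^2=CV_1(\lambda)$. For $\eps\lambda<r\le\lambda$, use \eqref{L1} and \eqref{dens}, with $\|F\|\le C\lambda\rho_\lambda(t)$ and $|\gamma|\le C\lambda$. This gives
$$\E\|R_1\|\le C\big(\sqrt\eps+\sqrt{V_1(\lambda)}+\eps^{-d}V_1(\lambda)\big).$$
By \eqref{L1} and Lemma \ref{lemG}(c),
$$\E\|R_2\|\le C\int_\lambda^1\sqrt{\lambda/r}\;V_1(r)\frac{dr}r .$$
So $\E\|R_1\|+\E\|R_2\|$ is bounded, and it tends to $0$ if $J<\infty$.

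For $R_3$, we have
$$\lambda^{-1}\|F^1\|\ind_{r>\lambda}\le C\varpi_r(t)\sqrt{r/s}\;\ind_{|\gamma|\le(1+q)r}.$$
The right side does not depend on $\lambda$, and its $\nu$-integral is at most $C\int_0^1r^{2m+\beta-2}dr<\infty$. If $|\gamma|\ne r$, then $K$ is $C^1$ near $0$, so $\lambda^{-1}F^1\to\langle\nabla K(0)-w,\cdot\rangle$ for the norm $\|\cdot\|$. By \eqref{L1} and dominated convergence,
\begin{equation}\label{R3}
\E\|R_3-\langle I(\nabla K(0)-w),\cdot\rangle\|\longrightarrow0 .
\end{equation}

It remains to study $W_\lambda$. Polar coordinates on $\{|\gamma|<r\}$ give, uniformly in $T>0$,
\begin{equation}\label{polar}
\begin{split}
\int_{|\gamma|\le Tg}\frac{\langle\gamma,y\rangle^2}{g^2}\,d\gamma&=\frac{v_n}2\,r^n|y|^2\big(\log(1+T^2)+O(1)\big),\\
\int_{|\gamma|>Tg}\frac{|\gamma|}g\,d\gamma&\le\frac{Cr^n}T .
\end{split}
\end{equation}
Indeed, the first integral equals $v_nr^n|y|^2\int_0^{T/\sqrt{1+T^2}}x^{n+1}(1-x^2)^{-1}dx$. The second bound follows from $\mathrm{meas}\{|\gamma|>Tg\}\le Cr^nT^{-2}$.

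b. \emph{Proof of (iii).} Taking $T=1/(2|\rho(t)|)$ in \eqref{polar} gives $\int\min(|w|,|w|^2)\,d\nu\le CJ<\infty$. Thus $w$ is the sum of an $L^1(\nu)$ and an $L^2(\nu)$ function, and $W_\lambda\to I(w)$ in $L^1$. With \eqref{dec} and \eqref{R3}, this proves the convergence.

For $|\gamma|<r$ we have $\nabla K(0)=(\rho(t+g)+\rho(t-g))\gamma/g$. If $\rho(t)\neq0$ and $y\neq0$, then $\int\langle\nabla K(0),y\rangle^2d\gamma=\infty$, by the divergence as $|\gamma|\uparrow r$. Hence $\langle W,y\rangle$ has infinite variance.

c. \emph{Proof of (ii).} Write $A=A(\lambda)$ and $L=L(\lambda)\ge A$. We first check that
\begin{equation}\label{AL}
L\to\infty,\qquad A=o(L).
\end{equation}
If $A\to\infty$, this follows from $L\ge A\log(A/\sup\rho^2)$. Otherwise $A$ increases to a finite positive limit, and $J=\infty$ forces $L\to\infty$.

Consequently $L^{-1/2}\E\|R_1+R_2+R_3\|\to0$. It suffices to show that $W_\lambda/\sqrt L$ converges in law to $\sqrt{2v_n}\,\mathcal N$. Fix $\eps>0$ and a unit vector $y$. By \eqref{polar} and \eqref{AL},
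\begin{equation}\label{big}
L^{-1/2}\int_{S_\lambda}|w|\ind_{|w|>\eps\sqrt L}\,d\nu\le\frac{CA}{\eps L}\longrightarrow0 .
\end{equation}
We claim that
\begin{equation}\label{trunc}
\int_{S_\lambda}\langle w,y\rangle^2\ind_{|w|\le\eps\sqrt L}\,d\nu\sim2v_nL .
\end{equation}

First replace $h(\xi)$ by $\ell(t)$ in $\nu$. For fixed $t$ and $r>2q\lambda$, the domain of integration is $\{|\gamma|\le Tg\}$ up to a null set, where
$$1+T^2=\min\Big(1+\frac{\eps^2L}{4\rho(t)^2},\ \frac{r^2}{4q\lambda(r-q\lambda)}\Big).$$
By \eqref{polar}, the integral then equals
$$2v_n\int\log\min\big(e+L/\rho^2,\ r/\lambda\big)\,d\pi_\lambda+O_\eps(A).$$
The radii $\lambda<r\le2q\lambda$ are absorbed in the error term. Since $r^{2\ell(t)-1}\le1$ where $\rho(t)\ne0$, dropping $r/\lambda$ from the minimum changes the last integral by at most
$$\int\rho^2\log^2(e+L/\rho^2)\,dt=O(\log^2L)=o(L).$$
Moreover, by \eqref{AL},
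$$0\le\int\log(e+L/\rho^2)\,d\pi_\lambda-L\le A\log(L/A)=o(L).$$
This proves \eqref{trunc} for the modified intensity.

By (H), the ratio of the two intensities tends to $1$ as $r\to0$, uniformly on $\{|\gamma|<r\}$. For fixed $R>0$, the radii $r>R$ contribute only $O(\log L)$ under either intensity. So \eqref{trunc} holds for $\nu$.

By \eqref{big}, \eqref{trunc} and Taylor's formula, for each fixed real $p$,
$$\log\E\exp\big(ip\langle W_\lambda,y\rangle/\sqrt L\big)=-v_np^2+O(\eps|p|^3)+o(1).$$
Letting $\lambda\to0$ and then $\eps\to0$ proves (ii).

\subsection{The indices}
Put $H=\min(m+1/2,1)$. In all cases $a(\lambda)=\lambda^{H+o(1)}$. In case (ii) this holds because $A\le C\log(1/\lambda)$ and $L\le C\log(1/\lambda)\log(e+A)$. The limits are nonzero, so $H_{fdd}\le H$. Applying \eqref{var} with $\mu=m$, or with $\mu\uparrow1/2$, gives $H_{cov}\ge H$. As $H_{cov}\le H_{fdd}$, Theorem \ref{main} is proved.

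\section{Proofs of the regularity properties}
We already know that $\Theta\ge1/2$ everywhere.

Call a pair $(U,\mu)$, with $U\subset O$ an open cube and $\mu<1/2$, \emph{admissible} if there are an interval $T$ of finite positive length and constants $r_0,c_0>0$ such that:
\begin{itemize}
\item[-] $h\le\mu$ on $U\times T$;
\item[-] $\rho$ has constant sign and $|\rho|\ge c_0$ on the $r_0$-neighborhood of $T$.
\end{itemize}
By continuity, for $y\in O$ and $m(y)<\mu<1/2$, there is an admissible pair $(U,\mu)$ with $y\in U$. Given an admissible pair, independent thinning extracts from $N$ a Poisson process $N'$ with intensity $r^{2\mu-d-1}d\xi\,dr$ on $U\times T\times(0,r_0)$. Every ball of $N'$ satisfies
\begin{equation}\label{low}
2c_0\,g_r(y-\gamma)\le|K(y)|\le Cg_r(y-\gamma).
\end{equation}

\subsection{No point is too regular}
We adapt the Dvoretzky--Erd\H os--Kakutani argument for the nowhere differentiability of Brownian motion. Let $(U,\mu)$ be admissible, $\mu+1/2<\theta<1$ and $k\ge1$. In the middle half of a small dyadic cube $P\subset U$ of side $\lambda$, choose points $z_0,\dots,z_k$ at mutual distances at least $\lambda/(2k)$.

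For $1\le i\le k$, let $\zeta_i$ be the sum of $K(z_i)$ over the balls of $N'$ with
$$\lambda/(16k)<r<\lambda/(8k),\qquad|\gamma-z_i|<r/2 .$$
These families are disjoint, and the $i$-th family does not affect $Y(z_j)$ for $j\ne i$. Each family has mean cardinality of order $\lambda^{2\mu-1}$, and by \eqref{low} its terms have size of order $\lambda$. So $\zeta_i$ has variance of order $\lambda^{2\mu+1}$. The Berry--Esseen inequality for compound Poisson variables gives
$$\sup_x\Prob(|\zeta_i-x|\le\lambda^\theta)\le C_k\big(\lambda^{\theta-\mu-1/2}+\lambda^{1/2-\mu}\big)\le C_k\lambda^{\theta-\mu-1/2}.$$
Conditionally on all the other balls, the variables $Y(z_i)-Y(z_0)$ are translates of the independent variables $\zeta_i$. Hence
$$\Prob\big(\operatorname{osc}(Y;P)\le\lambda^\theta\big)\le C_k\lambda^{k(\theta-\mu-1/2)} .$$
For large $k$, this is summable over all dyadic cubes in $U$. By the Borel--Cantelli lemma, almost surely $\Theta\le\theta$ on $U$. Countably many choices of $(U,\mu,\theta)$ give $\Theta(y)\le m(y)+1/2$ for every $y\in O$.

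\subsection{Upper bounds for the dimensions}
Let $U$ be a bounded open cube on which $m(\cdot)\ge\mu$, where $0<\mu<1/2$, and let $1/2<\theta\le\mu+1/2$. We prove that almost surely
\begin{equation}\label{up}
\dim\{y\in U:\Theta(y)<\theta\}\le D(\mu,\theta).
\end{equation}

Take $Q=[-2,2]^n$, $\lambda=2^{-j}$ and $y_0\in\lambda\mathbb Z^n\cap U$, and define $F$ with base point $y_0$. Call a ball \emph{large} for $(y_0,\lambda)$ if $\|F\|>\lambda^\theta$. By \eqref{var}, Lemma \ref{chain} and the Borel--Cantelli lemma, almost surely for all large $j$ and all such $y_0$,
$$\|I(F\ind_{\|F\|\le\lambda^\theta})\|\le Cj\lambda^\theta .$$
By Lemma \ref{lemF}(c) with $u=\lambda^{\theta-1}$, the compensator of the large balls has norm at most
$$C\lambda^{2-\theta-(2\theta-1)(1-2\mu)}=C\lambda^{\theta+1-2(1-\mu)(2\theta-1)}\le C\lambda^\theta ,$$
because $2(1-\mu)(2\theta-1)\le4\mu(1-\mu)<1$.

Given $y\in U$, take for $y_0$ a grid point nearest to $y$, so that $B(y,\lambda)\subset y_0+\lambda Q$. If $\Theta(y)<\theta$, the two bounds show that $N$ has a large ball for infinitely many $j$.

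Put $\tau=1/(2\theta-1)>1$. By \eqref{FG} and Lemma \ref{lemG}(a), a large ball satisfies
$$s+\lambda\le C\rho_r(t)^2r\,\lambda^{2-2\theta},\qquad s=\big|r-|\gamma-y_0|\big| .$$
This first gives $\lambda\le C(\rho_r(t)^2r)^\tau$. Since $\tau(2-2\theta)=\tau-1$, it then gives $s+\lambda\le C(\rho_r(t)^2r)^\tau$. So $y$ is within distance
$$\delta(t,r)=C'(\rho_r(t)^2r)^\tau\le Cr$$
of the rim. It is also within distance $C\lambda^{2-2\theta}$ of the rim. Therefore a fixed ball can be large for infinitely many $j$ only if its rim contains $y$. The union of the rims has dimension $n-1\le D(\mu,\theta)$. Any other point with $\Theta(y)<\theta$ lies in the $\delta(t,r)$-neighborhoods of infinitely many rims.

For large $j$, the balls involved satisfy $r>\lambda$, hence $\operatorname{dist}(\gamma,U)\le(1+q)r$, and also $\rho_r(t)\ne0$. On this set of balls, $r^{2h(\xi)}\le Cr^{2\mu}$ by (H) and Lemma \ref{lemV}(a). Each neighborhood is covered by $C(r/\delta)^{n-1}$ sets of diameter $\delta=\delta(t,r)$. The expected sum of the $(n-1+\sigma)$-th powers of all these diameters is at most
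$$C\int\rho_1(t)^{2\tau\sigma}dt\int_0^1r^{2\mu-3+\tau\sigma}dr .$$
This is finite for $\sigma>(2-2\mu)/\tau$. The Hausdorff--Cantelli lemma now gives \eqref{up}, since $n-1+(2-2\mu)/\tau=D(\mu,\theta)$.

As $D(\mu,\mu+1/2)<n$, we get $\Theta\ge\mu+1/2$ almost everywhere on $U$. Countably many choices of $(U,\mu)$ complete the proof of (a). Taking $\mu=m_O$ and applying \eqref{up} with rational exponents decreasing to $\theta$ gives the upper bound in (b).

\subsection{Lower bounds for the dimensions}
We use two known results, in which $\mathcal H^\sigma$ denotes Hausdorff measure.
\begin{itemize}
\item[-] \emph{Mass transference} \cite{BV}. Suppose that the intervals $[x_i-l_i,x_i+l_i]$, with $l_i\to0$, cover almost every point of a nondegenerate interval infinitely often. Then, for each $\sigma\in(0,1)$, the points of that interval with $|x-x_i|\le l_i^{1/\sigma}$ for infinitely many $i$ form a set of infinite $\mathcal H^\sigma$-measure.
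\item[-] \emph{Slicing} \cite[Theorem 7.7]{Ma}. Let $E\subset\R\times\R^{n-1}$ and $\sigma\in[0,1]$. If the sections $\{x:(x,z)\in E\}$ have $\mathcal H^\sigma$-measure at least $1$ for a set of $z$ of positive measure, then $\mathcal H^{n-1+\sigma}(E)>0$.
\end{itemize}

Let $(U,\mu)$ be admissible, so that $\mu\ge m_O$, and fix $\tau_0>1/(2m_O)$. Write $U=U_1\times U'$ with $U_1\subset\R$. When $n=1$, the factor $U'$ is a point and no slicing is needed. Fix a nondegenerate compact interval $U_0\subset U_1$ and a point $z\in U'$.

Consider the balls of $N'$, with $\gamma=(\gamma_1,\gamma')$, such that
$$r<r_1,\qquad|\gamma'-z|\le r/2,\qquad x:=\gamma_1-(r^2-|\gamma'-z|^2)^{1/2}\in U_0 .$$
Here $r_1=r_1(z)\le r_0$ is small enough that these conditions imply $\gamma\in U$. The point $(x,z)$ lies on the rim. The pairs $(x,r)$ form a Poisson process with intensity $c\,r^{2\mu-3}dx\,dr$. For $0<\delta\le r$ we have $g_r((x+\delta,z)-\gamma)^2\ge r\delta/2$, so \eqref{low} gives
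$$|K(x+\delta,z)-K(x,z)|\ge c_0\sqrt{r\delta}.$$

Call such a ball \emph{good} if
\begin{equation}\label{good}
|Y(x+\delta,z)-Y(x,z)|\ge\tfrac12c_0\sqrt{r\delta}\quad\text{for all }\delta=2^{-j}\le r^{\tau_0},
\end{equation}
and \emph{bad} otherwise. By the Mecke formula \cite[Theorem 4.1]{LP}, under the Palm distribution of a given ball, the field $Y-K$ has the law of $Y$. By \eqref{var} and Chebyshev's inequality, the Palm probability of being bad is at most
$$\sum_{\delta=2^{-j}\le r^{\tau_0}}\frac{C\delta^{2m_O+1}}{r\delta}\le Cr^{2m_O\tau_0-1}.$$

Attach to each ball the interval $[x-r^{2-2\mu},x+r^{2-2\mu}]$. The expected total length of the bad intervals is at most $C\int_0^1r^{2m_O\tau_0-2}dr<\infty$. On the other hand, each interior point of $U_0$ almost surely lies in infinitely many intervals, because $\int_0r^{2-2\mu}r^{2\mu-3}dr=\infty$. By Fubini's theorem, there is an almost sure event on which, for almost every $z$, the good intervals cover almost every point of $U_0$ infinitely often.

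We work on this event. Let $\tau\in[\tau_0,\infty)$, and put $\theta=1/2+1/(2\tau)$ and $\sigma=(2-2\mu)/\tau$. Note that $\sigma<4m_O(1-m_O)<1$. By mass transference, for almost every $z$, the points $x'\in U_0$ with $|x'-x|\le r^\tau$ for infinitely many good balls form a set of infinite $\mathcal H^\sigma$-measure. For such a point, apply \eqref{good} with $\delta\in(r^\tau/2,r^\tau]$. It gives
$$\operatorname{osc}\big(Y;B((x',z),3r^\tau)\big)\ge c\,(r^\tau)^\theta$$
along a sequence $r\to0$, so $\Theta(x',z)\le\theta$. Also, \eqref{good} shows that $\Theta(x,z)=1/2$ for every good ball, which handles $\theta=1/2$ with $\sigma=0$. Slicing therefore yields
\begin{equation}\label{pos}
\mathcal H^{D(\mu,\theta)}\{y\in U:\Theta(y)\le\theta\}>0\quad\text{for all }\theta\in\Big[\frac12,\frac12+\frac1{2\tau_0}\Big].
\end{equation}
Letting $\mu\downarrow m_O$ and $\tau_0\downarrow1/(2m_O)$ along sequences of admissible choices completes the proof of (b).

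If $h\equiv m$, we may take $\mu=m$ in \eqref{pos}. By \eqref{up}, the set $\{\Theta<\theta\}$ is a countable union of sets of dimension smaller than $D(m,\theta)$, and it is empty for $\theta=1/2$. It is therefore $\mathcal H^{D(m,\theta)}$-null. Hence $\{y\in O:\Theta(y)=\theta\}$ has positive $\mathcal H^{D(m,\theta)}$-measure, which proves (c). \qed

\end{document}
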